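\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mainDefinition}{Definition}
\renewcommand{\themainDefinition}{\Alph{mainDefinition}}
\newtheorem{mainRemark}{Remark}
\renewcommand{\themainRemark}{\Alph{mainRemark}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ul}[1]{\underline{#1}}
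\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Divisible and Wild Ramification in Positive Characteristic]
{Counting Maps with Divisible and Wild Ramification in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count covers of the projective line with general branch data in
characteristic $p$, in every genus and degree. The profiles over $0$ and
$\infty$ are arbitrary and may be wild. The remaining ramification points have
index at most four and less than $p$. The count is a matrix coefficient on the
space of class functions supported on $p$-regular permutations. Wild points act
by the modes of a Virasoro algebra of central charge $p-1$ and of a cubic field.
Tame points act by commuting operators, obtained from class sums by a correction
that is quadratic in these modes. In characteristic two, where every
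ramification divisor is divisible by two, we obtain a formula in genus zero.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:C\to\P^1$ be a separable map of degree $d$ from a smooth curve. Its
ramification away from $0$ and $\infty$ is recorded by the zeros of
\[
\omega=df/f .
\]
Leigh \cite{L1} compactified the space $\mathcal M^{1/r}$ of maps whose
ramification divisor is divisible by $r$, and equipped it with a branch
morphism. The maps with smooth domain in a general fibre have one ramification
point of index $r+1$ over each branch point. Over $\C$ they are counted by the
character formula of Frobenius. The virtual count is understood as well: by
\cite{L2} it is the integral in the $r$-ELSV formula, which was proved in
\cite{DKPS}.

Now let $\kk$ be an algebraically closed field of characteristic $p\le d$. A
family of covers can then become inseparable, and the character formula is no
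longer correct. Tame covers lift to characteristic zero
\cite[Exp.~XIII]{SGA1}, so the complex count is an upper bound, but this does not
say how many covers are lost. Wild covers have no such comparison.

In this article we solve the counting problem for $r\le3$, with arbitrary
profiles over $0$ and $\infty$. The following definition treats branch points
and wild points on the same footing.

\begin{mainDefinition}\label{def:cover}
Fix partitions $\mu,\nu$ whose parts are prime to $p$, and pairs
$(n_1,r_1),\dots,(n_s,r_s)$ with $n_i\in p\Z$ and $0\le r_i<p-1$. A
\emph{cover} of this type is a smooth projective curve $C$, possibly
disconnected, with a function $f$ that is non-constant on each component and
distinct \emph{special points} $z_1,\dots,z_s$, such that:
\begin{enumerate}
\item $f$ has order $n_i$ at $z_i$, and its other zeros and poles, the
\emph{tame points}, have multiplicities $\mu$ and $\nu$;
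\item $\omega$ has order $r_i$ at $z_i$ and has no other zeros.
\end{enumerate}
A \emph{framing} chooses a parameter $y$ at each $z_i$, modulo $y^2$, with
$\omega=(y^{r_i}+\cdots)dy$. It defines \emph{invariants} $\tau_i\in\kk^*$ by
$f=\tau_iy^{n_i}+\cdots$. We write $H(\mu,\nu;\mathbf n,\mathbf r)$ for the
weighted number of framed covers with given general invariants, divided by
$\prod(r_i+1)$.
\end{mainDefinition}

\begin{mainRemark}
A cover has $\prod(r_i+1)$ framings. If $n_i=0$, then $z_i$ has ramification
index $r_i+1$ and $\tau_i$ is its branch point. So when all pairs are $(0,r)$ we
are counting a general fibre of the branch morphism of $\mathcal M^{1/r}$. If
$n_i\ne0$, then $z_i$ is a wild zero or pole with different exponent
$|n_i|+r_i$, and $r_i=0$ is the least possible value. Such a point carries the
local modulus $\tau_i$, which takes the place of a branch point. Connected counts
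are obtained from $H$ by taking the logarithm of the generating series.
\end{mainRemark}

Let $\Lambda=\mathbb R[q_1,q_2,\dots]$ be the ring of symmetric functions, written
in power sums. Its inner product is
$\langle q_\mu,q_\nu\rangle=\delta_{\mu\nu}\z_\mu$, where
$\z_\mu=|\Aut\mu|\prod\mu_j$. For $a>0$ put $\alpha_{-a}=q_a$ and
$\alpha_a=a\,\partial/\partial q_a$. Let $K_e$ be multiplication by the sum of
all $e$-cycles, where the degree $d$ part of $\Lambda$ is identified with the
class functions on $S_d$. Let $\Pi$ be the orthogonal projection onto
\[
\Lambda_p=\mathbb R[q_a:p\nmid a].
\]

\begin{mainDefinition}\label{def:operators}
For $n\in p\Z$ define operators on $\Lambda_p$ by
\[
L_n=\frac12\sum_{a+b=n}\no{\alpha_a\alpha_b},\qquad
W_n=\frac16\sum_{a+b+c=n}\no{\alpha_a\alpha_b\alpha_c},
\]
where $a,b,c$ are prime to $p$ and annihilation operators are placed on the
right. With $n$ running over the positive multiples of $p$, put
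\begin{align*}
F_2&=\Pi K_2\Pi,\\
F_3&=\Pi K_3\Pi-\sum_{n}L_{-n}L_n,\\
F_4&=\Pi K_4\Pi-2\sum_{n}\big(L_{-n}W_n+W_{-n}L_n\big).
\end{align*}
A pair $(n,r)$ as in definition \ref{def:cover} is \emph{allowed} if it occurs
in the following table, which assigns it an operator.
\[
\begin{array}{c|ccccc}
(n,r)&(n,0),\ n\ne0&(n,1),\ n\neq0&(0,1)&(0,2)&(0,3)\\ \hline
A_{n,r}&L_n&W_n&F_2&F_3&F_4
\end{array}
\]
\end{mainDefinition}

\begin{mainTheorem}\label{thm:A}
Suppose all the pairs $(n_i,r_i)$ are allowed, and number them so that
\begin{equation}\label{eq:slopes}
\frac{n_1}{r_1+1}\ge\frac{n_2}{r_2+1}\ge\dots\ge\frac{n_s}{r_s+1}.
\end{equation}
Then, in every genus and every degree,
\[
H(\mu,\nu;\mathbf n,\mathbf r)=\frac1{\z_\mu\z_\nu}
\big\langle q_\mu,\;A_{n_1,r_1}\cdots A_{n_s,r_s}\,q_\nu\big\rangle .
\]
\end{mainTheorem}

\begin{mainRemark}
The operators $\frac1pL_{pN}+\frac{p^2-1}{24p}\delta_{N,0}$ form the familiar
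twisted Virasoro algebra of central charge $p-1$ (see \cite{FKN}). They do not
commute, so the order \eqref{eq:slopes} matters. The correction terms in $F_3$
and $F_4$ show that it is not enough to discard permutations of order divisible
by $p$. These terms are built from the operators that count wild covers. For
$p=3$ and $p=5$ the theorem includes all cycles of length less than $p$.
\end{mainRemark}

For tame covers the result can be put in the form of a character formula.

\begin{mainTheorem}\label{thm:B}
Let $p$ be odd. The operators $F_e$ with $e\le\min(4,p-1)$ are self-adjoint,
commute with each other and preserve the $p$-blocks of $S_d$. Their eigenvalues
are totally real algebraic integers. If $\chi$ runs through an orthonormal basis
of joint eigenvectors in degree $d=|\mu|=|\nu|$, with
$F_e\chi=f_e(\chi)\chi$, then for allowed pairs $(0,r_i)$
\[
H(\mu,\nu;\mathbf 0,\mathbf r)=\sum_\chi
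\frac{\langle q_\mu,\chi\rangle\langle\chi,q_\nu\rangle}{\z_\mu\z_\nu}
\prod_{i=1}^sf_{r_i+1}(\chi).
\]
A block of defect zero contributes its usual term in the formula of Frobenius.
\end{mainTheorem}

In characteristic two every separable map has ramification divisible by two, and
simple branch points are wild. At a double zero of $\omega$ write
$f=t(1+uy^2+wy^3+\cdots)$. The branch point $t$ and the Artin--Schreier invariant
$c=u^3/w^2$ do not depend on the parameter $y$.

\begin{mainTheorem}\label{thm:C}
Let $p=2$, and let $\mu,\nu$ be partitions of $d$ into odd parts, with $2s+2\ge4$
parts in total. Consider rational functions with zeros $\mu$, poles $\nu$, and
$s$ further ramification points with given general invariants $(t_i,c_i)$. Up to
automorphisms of the source, their weighted number is
\[
\frac1{|\Aut\mu|\,|\Aut\nu|}\sum_T\ \prod_{e}a_e\prod_vU_v .
\]
Here $T$ runs over trees with four-valent vertices numbered $1,\dots,s$ and leaves
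labelled by the parts of $\mu$ and $\nu$. The parts of $\mu$ flow in, those of
$\nu$ flow out, and each inner edge $e$ must carry a positive flow $a_e$ towards
its higher-numbered end. The weight $U_v$ is $6$ if the four signed flows out of
$v$ are congruent modulo $4$, and is $2$ otherwise.
\end{mainTheorem}

The closest earlier results concern tame covers of genus zero with few branch
points. Osserman \cite{Oss} treats three branch points. Bouw and Osserman
\cite{BO} prove that in degree $p$, with four cycles of length less than $p$,
exactly $p$ covers are lost. Further four-point cases are in \cite{BZ}. Christ, He
and Tyomkin \cite{CHT} prove that simple Hurwitz spaces are irreducible in every
characteristic, and Hippold \cite{Hip} compactifies wild Hurwitz spaces of degree
$p$. Those two papers do not count covers.

Our proof separates the invariants $\tau_i$ by a valuation and applies a maximum
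principle to the size of $\omega$ on the stable model. This size is the different
function of Cohen, Temkin and Trushin \cite{CTT}, and its formal properties are
those of the level functions in \cite{BCGGM,TT}. The resulting sum over graphs is
modelled on the tropical Hurwitz numbers of \cite{CJM}. The genus one
contributions to $F_3$ and $F_4$ are not computed directly. We show that
commutativity forces them.

We do not obtain a formula for $r\ge4$, or for positive genus in theorem
\ref{thm:C}. Remark \ref{rem:limit} exhibits the obstacle at $r=4$.

\medskip
The sections are arranged as follows.
\begin{itemize}
\item[] \textbf{Section \ref{sec:review}:} The operators on $\Lambda$ that we
need, and the reduction of $\omega$ on a stable model.
\item[] \textbf{Section \ref{sec:degen}:} The maximum principle and the gluing
formula.
\item[] \textbf{Section \ref{sec:operators}:} Covers with one special point, and
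the proofs of theorems \ref{thm:A} and \ref{thm:B}.
\item[] \textbf{Section \ref{sec:two}:} The proof of theorem \ref{thm:C}.
\end{itemize}

\medskip
\textbf{Conventions.} Each object is counted with weight $1/|\Aut|$. Isomorphisms
of covers commute with $f$ and preserve the numbering of the special points. The
\emph{length} of a normally ordered monomial in the $\alpha_a$ is its number of
factors.

\medskip
\textbf{Notation.} $K\supset\kk$ is an algebraically closed field, complete for a
non-trivial non-archimedean absolute value that is trivial on $\kk$. We take its
value group to be $\mathbb R_{>0}$.

\section{Review of Fock Space and Stable Reduction}\label{sec:review}

\subsection{Operators on the Fock Space}\label{sub:fock}

Put $\varsigma(z)=e^{z/2}-e^{-z/2}$. For $n\in\Z$ and $j\ge0$ define operators
$E^j_n$ on $\Lambda$ by
\[
\E_n(z)=\frac1{\varsigma(z)}\,[y^{-n}]\,
\no{\exp\Big(\sum_{a\ne0}\frac{\varsigma(az)}{a}\alpha_ay^{-a}\Big)}
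=\frac{\delta_{n,0}}z+\sum_{j\ge0}E^j_n\frac{z^j}{j!}.
\]
Under the boson--fermion correspondence these are the operators of Okounkov and
Pandharipande. We use the following facts from \cite[\S\S0.4, 2]{OP}.
\begin{enumerate}
\item[(E1)] $[\E_m(z),\E_n(w)]=\varsigma(mw-nz)\,\E_{m+n}(z+w)$, and
$(E^j_n)^*=E^j_{-n}$.
\item[(E2)] For $n\ne0$, the operator $E_n^j$ sends a Schur function to a
combination of those obtained by removing ($n>0$) or adding ($n<0$) a rim hook of
size $|n|$. The $E^j_0$ and $K_e$ are diagonal on Schur functions.
\item[(E3)] $\frac12E^2_0=K_2$. The operator $\frac13E^3_0-K_3$ is a polynomial in
the degree, and $\frac14E^4_0-K_4$ is $K_2$ times a polynomial in the degree.
\end{enumerate}
Fact (E3) is the expansion of the first completed cycles. Expanding the
definition, with all non-zero indices permitted, gives $E^0_n=\alpha_n$ (where
$\alpha_0=0$) and
\begin{equation}\label{eq:lowE}
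E^1_n=\frac12\sum_{a+b=n}\no{\alpha_a\alpha_b}-\frac{\delta_{n,0}}{24},\qquad
E^2_n=\frac13\sum_{a+b+c=n}\no{\alpha_a\alpha_b\alpha_c}+\frac{n^2-1}{12}\alpha_n .
\end{equation}
In particular $F_2=W_0$. From (E1) we get, for $m,n\neq0$ and any $n'$,
\begin{equation}\label{eq:comm}
[E^j_n,K_2]=nE^{j+1}_n,\qquad
[\alpha_m,\E_{n'}(w)]=\varsigma(mw)\,\E_{m+n'}(w).
\end{equation}

\subsection{The Level of a Logarithmic Differential}\label{sub:level}

Let $C$ be a connected stable pointed curve over $K$. Let $f$ be a function with
$\omega\ne0$, such that all zeros and poles of $f$ and $\omega$ are marked. We use
the standard description of the stable model \cite{BL}: the points specialising to
a smooth point form an open disc, and those specialising to a node form an open
annulus.

A vertex $v$ of the dual graph gives a normalised component $C_v$ and an absolute
value $|\cdot|_v$ on $K(C)$. Choose $y$ with $|y|_v=1$ whose reduction $\bar y$ is
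a separating function on $C_v$. The \emph{level} of $v$ is
\[
\ell(v)=-\log|\omega/dy|_v .
\]
Scaling $\omega$ by a constant of absolute value $e^{\ell(v)}$ and reducing gives
a non-zero form $\eta_v$ on $C_v$. Up to a scalar, it does not depend on the
choices. It has the same order as $\omega$ at each marked point of $C_v$, and its
other zeros and poles are at nodes.

Consider an edge from $v$ to $v'$ with annulus $\{\rho<|y|<1\}$, where $|y|\to1$
at $v$. Both $f$ and $\omega$ are invertible on the annulus, so
\[
f=\gamma y^a(1+h_1),\qquad \omega=\gamma'y^{-\kappa}(1+h_2)\,dy/y,
\qquad |h_1|,|h_2|<1 .
\]
We call $a$ the \emph{slope}. It is the order of the scaled reduction of $f$ on
$C_v$ at the node. We have
\begin{equation}\label{eq:edge}
|f|_{v'}=\rho^a|f|_v,\qquad \ell(v')=\ell(v)+\kappa\log\rho,
\end{equation}
and at the node $\eta_v$ and $\eta_{v'}$ have orders $-\kappa-1$ and $\kappa-1$.
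Thus $\eta_v$ has a pole at the node exactly when $\ell(v')\le\ell(v)$.

\begin{lemma}\label{lem:level}
The level has the following properties.
\begin{enumerate}
\item $\ell(v)\ge0$. If $\ell(v)>0$ then $\eta_v$ is exact. In that case $\eta_v$
has no residues, and $C_v$ contains no tame point.
\item If both ends of an edge have level $0$, then its slope is prime to $p$.
\item If a framed special point of type $(n,r)$ with invariant $\tau$ lies on
$C_v$, then
\begin{equation}\label{eq:ray}
\log|f|_v=\log|\tau|-\frac n{r+1}\,\ell(v).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f=\sum_{i=0}^{p-1}g_i^py^i$ with $g_i\in K(C)$. The $\bar y^i$ are
independent over $p$th powers, so $|f|_v=\max_i|g_i|_v^p$. Since
$y\,df/dy=\sum ig_i^py^i$, we also have $|df/dy|_v=\max_{i\ge1}|g_i|_v^p$. Hence
$\ell(v)\ge0$. If $\ell(v)>0$, then $f=g_0^p(1+h)$ with $|h|_v=e^{-\ell(v)}$. So
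$\omega=dh/(1+h)$, and $\eta_v$ is the differential of the scaled reduction of
$h$. A tame point would be a simple pole of $\eta_v$.

(2) Here $\kappa=0$, so $y\omega/dy$ has absolute value $1$ on the annulus. It
differs from $a$ by $y(dh_1/dy)/(1+h_1)$, which has absolute value less than $1$.

(3) Choose a coordinate $y$ on the residue disc that vanishes at the special
point. Then $f=\gamma y^n+\cdots$ and $\omega=(\gamma'y^r+\cdots)dy$, with
$|\gamma|=|f|_v$ and $|\gamma'|=e^{-\ell(v)}$. The framing is $\theta y$ with
$\theta^{r+1}=\gamma'$, and $\tau=\gamma\theta^{-n}$.
\end{proof}

\section{Degenerations of Covers}\label{sec:degen}

\textbf{Section \ref{sec:degen} Notation:} The pairs $(n_i,r_i)$ are allowed and
satisfy \eqref{eq:slopes}. We fix $\tau_1,\dots,\tau_s\in K^*$, algebraically
independent over $\kk$, with
\begin{equation}\label{eq:order}
|\tau_1|<|\tau_2|<\dots<|\tau_s| .
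\end{equation}
Stable models are formed with all tame and special points marked.

\subsection{Rigidity}

A component with no special point has $2g-2+l=0$, where $l\ge2$ is its number of
tame points. It is therefore the cover $y\mapsto y^a$ with $p\nmid a$, which has
$a$ automorphisms. Every other component is a stable pointed curve, and it
determines $f$ up to a scalar. So framed covers of a given type form a
Deligne--Mumford stack of finite type.

\begin{lemma}\label{lem:rigid}
The map from this stack to $\mathbb G_m^s$ given by the invariants is unramified.
\end{lemma}

\begin{proof}
Take a first order deformation that fixes the invariants. Trivialise the deformed
pointed curve locally, so that $f$ becomes $f(1+\epsilon h)$ with $h$ regular. A
change of trivialisation adds $\omega(\xi)$ to $h$, where $\xi$ is a vector field
vanishing at the marked points. The map $\xi\mapsto\omega(\xi)$ is an isomorphism
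onto $\mathcal O_C(-\sum(r_i+1)z_i)$.

The deformed differential is $\omega+\epsilon\,dh$, so $dh$ vanishes to order
$r_i$ at $z_i$. As $r_i<p$, the function $h$ is constant modulo $y^{r_i+1}$. We may
therefore take $h$ to be constant near $z_i$. The framing is then unchanged,
because $p\nmid r_i+1$, and $\tau_i$ is multiplied by $1+\epsilon h$. Hence $h=0$
there. We have found local trivialisations in which $h=0$. They are unique, so
they glue.
\end{proof}

Thus $H(\mu,\nu;\mathbf n,\mathbf r)$ is well defined, and it can be computed over
$K$ at the point $(\tau_1,\dots,\tau_s)$. Moreover, for a cover over $K$ with a
single special point and invariant $\tau$, the pair $(C,f/\tau)$ is defined over
$\kk$.

\subsection{The Maximum Principle}

\begin{proposition}\label{prop:max}
Let $(C,f)$ be a connected framed cover over $K$ with $s\ge1$ and invariants
$\tau_i$. Its dual graph has distinct vertices $v_1,\dots,v_s$ with
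$|f|_{v_i}=|\tau_i|$ such that:
\begin{enumerate}
\item $z_i$ lies either on $v_i$, or on a leaf attached to $v_i$ that carries no
other marked point;
\item there are no other vertices;
\item every edge not leading to such a leaf joins two different $v_i$ and has
slope prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:slopes} and \eqref{eq:order}, for each $\ell\geq0$ the numbers
$\log|\tau_i|-\frac{n_i}{r_i+1}\ell$ increase strictly with $i$. So at any vertex,
equation \eqref{eq:ray} holds for at most one $i$. In particular each vertex
carries at most one special point.

\emph{Step 1: local maxima.} Suppose $\ell(v)>0$ and $\eta_v$ has a pole at every
node of $C_v$. There is at least one node, since otherwise $f$ would have at most
one zero or pole. By lemma \ref{lem:level}, the poles of $\eta_v$ have orders
$\kappa_e+1\ge2$ and no residues. Let $r\le3$ be the order of $\eta_v$ at the
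special point on $C_v$, or $0$ if there is none. If $g$ is the genus of $C_v$, then
\begin{equation}\label{eq:degree}
\sum_e(\kappa_e+1)=r+2-2g .
\end{equation}
Suppose $g=0$. Then there are at most two nodes, so stability requires exactly two
nodes and a special point. In a suitable coordinate
$\eta_v=(y-1)^ry^{-\kappa-1}dy$ with $1\le\kappa<r$. Its residue is
$\pm\binom r\kappa$, which is non-zero because $r<p$. This is a contradiction. The
only remaining solution of \eqref{eq:degree} has $g=1$, one node, $r\in\{2,3\}$
and $\kappa=r-1$. Call such a vertex a \emph{tail}.

\emph{Step 2: removing the tails.} Let $v$ be a tail with special point $z_i$, and
let $v'$ be its neighbour. Since $r_i\ge2$ and the pair is allowed, $n_i=0$. The
divisor of the reduction of $f$ on $C_v$ is supported at one point, so the slope
of the edge is $0$. Hence $|f|_{v'}=|\tau_i|$, and \eqref{eq:ray} holds for $i$ at
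$v'$. The form $\eta_{v'}$ has order $r_i-2\in\{0,1\}$ at the node, so $v'$ is not
a tail.

Delete every tail, and regard its node as the special point $z_i$ on the
neighbour. Each remaining vertex is still stable. It still carries at most one
special point, by the first paragraph.

Suppose the maximum of $\ell$ on the remaining vertices is positive, and is
attained at $v$. Then $\eta_v$ has a pole at every remaining node, and the argument
of step 1 applies to $v$. It shows that $v$ has genus one, one remaining node and a
special point of order at least $2$. That point did not come from a deleted tail.
So $v$ is itself a tail, which is a contradiction.

\emph{Step 3.} All remaining vertices have level $0$. By lemma \ref{lem:level}(2)
the remaining edges have slope prime to $p$, and by \eqref{eq:edge} none is a loop.
The forms $\eta_v$ have simple poles at all remaining nodes. A vertex without a
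special point would satisfy $2g-2+l=0$, where $l$ counts its nodes and tame
points, and would be unstable. So each remaining vertex carries exactly one $z_i$.
Call it $v_i$. Then \eqref{eq:ray} gives $|f|_{v_i}=|\tau_i|$.
\end{proof}

\begin{remark}\label{rem:limit}
Step 1 fails for $r=4$. On $y^2=x^3+1$ the form $dx/(x^2y)$ has one zero of order
four and two double poles. It is exact when $p\equiv1\bmod3$, because
$x^{-2}(x^3+1)^{(p-1)/2}$ then has no exponent congruent to $-1$ modulo $p$. The
function $\big((y-1)/(y+1)\big)^p$ has its divisor supported at the two poles. So
this curve satisfies all the local conditions that we imposed on a maximum, and it
is not a tail.
\end{remark}

\subsection{The Gluing Formula}

\begin{definition}\label{def:V}
Let $\mathbf a=(a_1,\dots,a_l)$ be integers prime to $p$ with sum $n\in p\Z$. Let
$V_r(\mathbf a)$ be the weighted number of connected pointed curves
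$(C,x_1,\dots,x_l,z)$ over $\kk$ that admit a function $f$ with
\[
\dv f=nz-\sum a_jx_j,\qquad \dv\omega=rz-\sum x_j .
\]
Their genus is given by $2g-2+l=r$. We must have $l\ge2$, as $f$ is non-constant
and $p\mid n$. Put
\[
\V_{n,r}=\sum_{l\ge2}\frac1{l!}\sum_{a_1+\dots+a_l=n}
V_r(\mathbf a)\,\no{\alpha_{a_1}\cdots\alpha_{a_l}} .
\]
\end{definition}

Such a curve has $r+1$ framings, and for each of them exactly one scalar multiple
of $f$ has a prescribed invariant. So $V_r(\mathbf a)$ is finite by lemma
\ref{lem:rigid}, and it includes the normalising factor of definition
\ref{def:cover}. Replacing $f$ by $1/f$ shows that $\V_{n,r}^*=\V_{-n,r}$.

\begin{proposition}\label{prop:glue}
We have
$H(\mu,\nu;\mathbf n,\mathbf r)=(\z_\mu\z_\nu)^{-1}
\langle q_\mu,\V_{n_1,r_1}\cdots\V_{n_s,r_s}q_\nu\rangle$.
\end{proposition}

\begin{proof}
Let $(C_i,f_i)$ be a connected framed cover over $K$ with a single special point
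of type $(n_i,r_i)$ and invariant $\tau_i$. Since $(C_i,f_i/\tau_i)$ is defined
over $\kk$, the residue disc of a tame pole of order $a$ has a coordinate in which
$f_i=\tau_iy^{-a}$. This disc is a connected component of $\{|f_i|>|\tau_i|\}$. The
analogous statement holds for tame zeros.

Suppose $i<j$, and take a tame pole of $f_i$ and a tame zero of $f_j$ of the same
order $a$. Each of their residue discs contains an annulus lying over
$\{|\tau_i|<|t|<|\tau_j|\}$. Both annuli are Kummer covers of degree $a$, so there
are exactly $a$ isomorphisms between them over $\P^1$.

A \emph{gluing datum} consists of covers $(C_i,f_i)$ for $1\le i\le s$, a set of
disjoint pole--zero pairs as above, and an isomorphism of annuli for each pair.
Given a datum, remove the closed disc inside each paired annulus and identify the
annuli. The result is a smooth proper analytic curve with a meromorphic function.
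It is algebraic, and it is a framed cover with invariants $\tau_1,\dots,\tau_s$.
Its stable reduction is the union of the reductions of the $C_i$, with one node for
each pair.

Conversely, take a framed cover with these invariants in which every component has
a special point. Apply proposition \ref{prop:max} to each component. Let $U_i$ be
the open set of points specialising to $C_{v_i}$ or to its leaf. Each end of $U_i$
is an annulus on which $f=\gamma y^a(1+h_1)$ with $p\nmid a$. After extracting an
$a$th root of $1+h_1$ we may assume $f=\gamma y^a$. So we can cap each end with a
disc over which $f$ extends as $\gamma y^a$. This produces a connected cover
$(C_i,f_i)$ with the single special point $z_i$.

An annulus and its cap together form a finite connected cover of
$\{|t|>|\tau_i|\}$ or of $\{|t|<|\tau_i|\}$. They therefore make up the residue
disc of the new tame point. Hence we have obtained a gluing datum, and gluing it
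returns the original cover. Both constructions respect isomorphisms, because the
stable model is canonical. So they are inverse equivalences of groupoids.

It remains to count gluing data, together with extra components $y\mapsto y^a$.
Expand $\langle q_\mu,\V_{n_1,r_1}\cdots\V_{n_s,r_s}q_\nu\rangle$ by Wick's theorem.
The factors $\alpha_a$ and $\alpha_{-a}$ in the $i$th operator, for $a>0$, stand
for the tame poles and zeros of $f_i$. The factor $1/l!$ removes their labels.
\begin{itemize}
\item A contraction between two operators pairs a pole of $f_i$ with a zero of
$f_j$, where $i<j$. Its weight $a$ is the number of gluings.
\item A contraction between an operator and $q_\mu$ or $q_\nu$ is an unpaired tame
point. Its weight $a$ cancels against $\z_\mu\z_\nu$.
\item A contraction between $q_\mu$ and $q_\nu$ is a component $y\mapsto y^a$.
After division by $\z_\mu\z_\nu$ it has weight $1/a$.
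\end{itemize}
The remaining factor $|\Aut\mu|^{-1}|\Aut\nu|^{-1}$ removes the labels on the
unpaired tame points.
\end{proof}

\begin{corollary}\label{cor:commute}
The operators $\V_{0,r}$, for allowed pairs $(0,r)$, commute.
\end{corollary}

\begin{proof}
The number $H$ does not depend on the numbering of the special points, and two
pairs with $n=0$ satisfy \eqref{eq:slopes} in either order.
\end{proof}

\section{The Operators of a Special Point}\label{sec:operators}

\textbf{Section \ref{sec:operators} Notation:} For an operator $A$ on $\Lambda$ we
write $\ul A$ for the operator $\Pi A\Pi$ on $\Lambda_p$. Sums over $m$ and $n$ run
over the positive multiples of $p$. All such sums are finite in each degree.

\subsection{Genus Zero}

Over $\C$, the next lemma is a small case of the counts of differentials with fixed
residues in \cite{GT,CP}. For that problem in characteristic $p$, see also
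\cite{FR}.

\begin{lemma}\label{lem:genus0}
Let $r\le3$ and $l=r+2$. Work in characteristic $0$ or $p>r+1$, and suppose that
$a_1,\dots,a_l$ are non-zero in the field and have sum zero there. Then
\[
V_r(\mathbf a)=r!-\sum_{\{J,J'\}}(|J|-1)!\,(|J'|-1)!,
\]
where the sum is over the splittings of $\{1,\dots,l\}$ into two non-empty blocks,
on each of which the $a_j$ have sum zero in the field.
\end{lemma}

\begin{proof}
Put $z=\infty$, so that $\omega=-\sum a_j\,dx/(x-x_j)$. This vanishes to order $r$
at $\infty$ exactly when
\[
\sum_ja_jx_j^i=0\qquad(1\le i\le r).
\]
These equations define a subscheme $S$ of the space $\P^r$ of non-constant tuples
$(x_j)$ modulo affine transformations. We must count the points of $S$ with
distinct coordinates. They are reduced, because the Jacobian matrix
$(ia_jx_j^{i-1})$ has rank $r$.

At any other point of $S$, group together equal coordinates. There are at most
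$r+1$ groups, so the Vandermonde determinant shows that the $a_j$ have sum zero on
each group. Each group then has at least two elements, and $l\le5$, so there are
exactly two groups $J,J'$. Conversely each splitting in the statement gives one
point of $S$. Thus $S$ is finite, of degree $r!$.

To find the multiplicity of such a point, write $x_j=u_j$ on $J$ and $x_j=1+u'_j$ on
$J'$, with one $u_j$ and one $u_j'$ set to zero. The equations say that
$\sum a_jh(x_j)=0$ for all polynomials $h$ of degree at most $r$. By Hermite
interpolation applied to $dh/dx$, we may prescribe the Taylor coefficients of $h$
of orders $1,\dots,|J|-1$ at $0$ and of orders $1,\dots,|J'|-1$ at $1$. So the
equations can be taken to be
\[
\sum_Ja_ju_j^i=O(u^{|J|},u'^{\,|J'|})\ \ (0<i<|J|),\qquad
\sum_{J'}a_ju_j'^{\,i}=O(u^{|J|},u'^{\,|J'|})\ \ (0<i<|J'|).
\]
If $|J|=|J'|=2$, their linear parts are independent and the multiplicity is $1$. If
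$|J|=2$ and $|J'|=3$, the first equation gives $u=O(u'^{\,3})$. The other two then
have initial forms of degrees $1$ and $2$, and by Vandermonde these have no common
non-zero root. The multiplicity is $2$.
\end{proof}

For $r\le1$ definition \ref{def:V} only involves $l=r+2$, and the lemma gives
$V_r(\mathbf a)=1$. Hence
\begin{equation}\label{eq:lowV}
\V_{n,0}=L_n,\qquad \V_{n,1}=W_n,\qquad\text{and in particular}\quad\V_{0,1}=F_2 .
\end{equation}

\begin{corollary}\label{cor:top}
For $r=2,3$, the operator $D_r=\V_{0,r}-F_{r+1}$ is a sum of normally ordered
monomials of length $r$.
\end{corollary}

\begin{proof}
Over $\C$, a cover with one special point is a connected such cover together with
components $y\mapsto y^a$. By the Riemann existence theorem these covers are counted
by $K_{r+1}$. So $K_{r+1}$ is given by the formula of definition \ref{def:V}, with
complex counts and all non-zero indices. Both $\ul{K_{r+1}}$ and $\V_{0,r}$
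therefore have terms of lengths $r+2$ and $r$ only.

By lemma \ref{lem:genus0}, the terms of length $r+2$ differ exactly by the
splittings whose block sums are $n$ and $-n$, for a positive multiple $n$ of $p$.
Since $\binom42/4!=\frac12\cdot\frac12$ and $\binom52/5!=\frac12\cdot\frac16$, the
length $r+2$ part of $\ul{K_{r+1}}-\V_{0,r}$ is
\[
\sum_n\no{L_{-n}L_n}\quad(r=2),\qquad
2\sum_n\no{L_{-n}W_n+W_{-n}L_n}\quad(r=3).
\]
A monomial of $L_{-n}$ has at most one annihilation operator, and a monomial of
$L_n$ has at most one creation operator. So removing the normal ordering produces
at most one contraction, and changes only the terms of length $r$.
\end{proof}

\subsection{Commutation Relations}

\begin{proposition}\label{prop:commute}
For $p\ge5$, the operators $F_3$ and $F_4$ commute with $F_2$.
\end{proposition}

\begin{proof}
Sort the monomials of $K_2=\frac16\sum\no{\alpha_a\alpha_b\alpha_c}$ by the number
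of indices divisible by $p$. This number cannot be two. If it is three, the monomial
kills $\Lambda_p$. Hence on $\Lambda_p$ we have
$K_2=F_2+\sum_m\alpha_{-m}L_m$. Using this, its adjoint, and
$\alpha_m\Pi=\Pi\alpha_{-m}=0$, we get for any $A$
\begin{equation}\label{eq:project}
\ul{[A,K_2]}=[\ul A,F_2]+\sum_m\Big(\ul{[A,\alpha_{-m}]}\,L_m-L_{-m}\,\ul{[\alpha_m,A]}\Big).
\end{equation}

Let $j,k\in p\Z$ with $k\ne0$, and put $U_k=\ul{E^3_k}$. By \eqref{eq:lowE},
$\ul{E^1_j}=L_j-\delta_{j,0}/24$ and $\ul{E^2_j}=2W_j$. By \eqref{eq:comm},
\begin{gather*}
\ul{[\alpha_k,E^1_j]}=0,\qquad
\ul{[\alpha_k,E^2_j]}=2kL_{j+k}+\tfrac{k^3-k}{12}\delta_{j+k,0},\\
\ul{[\alpha_k,E^3_0]}=6kW_k,\qquad
\ul{[\alpha_k,E^4_0]}=4kU_k+k^3L_k .
\end{gather*}
Apply \eqref{eq:project} to $E^1_k$, to $E^2_n$ with $n>0$, to $\frac13E^3_0$ and to
$\frac14E^4_0$. By (E3), we may replace the last two by $K_3$ and $K_4$ in the
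commutator with $F_2$. We obtain
\begin{align}
[L_k,F_2]&=2kW_k,\label{eq:c1}\\
nU_n-2[W_n,F_2]&=2\sum_mm\big(L_{n-m}L_m-L_{-m}L_{n+m}\big)+\tfrac{n^3-n}{12}L_n,\label{eq:c2}\\
[\ul{K_3},F_2]&=2\sum_nn\big(L_{-n}W_n-W_{-n}L_n\big),\label{eq:c3}\\
[\ul{K_4},F_2]&=\sum_nn\big(L_{-n}U_n-U_{-n}L_n\big).\label{eq:c4}
\end{align}
By \eqref{eq:c1}, the right side of \eqref{eq:c3} is $\sum_n[L_{-n}L_n,F_2]$. So
$[F_3,F_2]=0$.

In $[L_{-n}W_n+W_{-n}L_n,F_2]$, the two terms that come from \eqref{eq:c1} cancel.
Together with \eqref{eq:c4} this gives
\[
[F_4,F_2]=R-R^*,\qquad R=\sum_nL_{-n}\big(nU_n-2[W_n,F_2]\big).
\]
Substitute \eqref{eq:c2}, and rename $n+m$ as $m$ in the terms
$L_{-n}L_{-m}L_{n+m}$. The result is
\[
R=2\sum_{m,n}\min(m,n)\,L_{-n}L_{n-m}L_m+\sum_n\tfrac{n^3-n}{12}L_{-n}L_n ,
\]
which is self-adjoint.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By proposition \ref{prop:glue} and \eqref{eq:lowV}, it remains to show that
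$D_2=D_3=0$ for $p\ge5$. The operator $D_r$ is self-adjoint and preserves the
degree. It commutes with $F_2$ by corollary \ref{cor:commute} and proposition
\ref{prop:commute}. It vanishes in degrees $d\le r$, because there is then no
$(r+1)$-cycle, no point of index $r+1$, and $L_n,W_n$ act as zero for $n\geq p$.
Below, all indices are positive and prime to $p$.

By corollary \ref{cor:top}, $D_2$ is a derivation with $D_2q_a=u(a)q_a$. Taking the
coefficient of $q_{a+b}$ in $[D_2,F_2]q_aq_b=0$ gives $u(a+b)=u(a)+u(b)$ whenever
$p\nmid a+b$. We have $u(1)=u(2)=0$. For $d>2$, one of $d-1$ and $d-2$ is prime to
$p$. So $u=0$ by induction.

Similarly,
\[
D_3=\frac12\sum_{a,b}v(a,b)\big(\alpha_{-a-b}\alpha_a\alpha_b+\alpha_{-a}\alpha_{-b}\alpha_{a+b}\big)
\]
with $v$ symmetric and $p\nmid a+b$. The operator $F_2$ is given by the same formula
with $v=1$. Suppose $D_3\ne0$, and let $d\ge4$ be the least value of $a+b$ with
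$v(a,b)\ne0$. In degree $d$, the operator $D_3$ kills every monomial with three or
more factors, and $D_3q_aq_b=ab\,v(a,b)q_d$. So $[D_3,F_2]q_aq_b=0$ reads
\[
D_3q_d=v(a,b)\,F_2q_d .
\]
As $F_2q_d\ne0$, the number $v(a,b)$ has the same non-zero value $v$ for all
$a+b=d$.

Take $x=q_1^2q_{d-2}$ if $p\nmid d-2$, and $x=q_1q_2q_{d-3}$ otherwise. Then $F_2x$
has non-negative coefficients and contains a monomial with two factors, namely
$q_2q_{d-2}$ or $q_3q_{d-3}$. So $D_3F_2x$ is a positive multiple of $vq_d$. But
$F_2D_3x=0$. This contradiction proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:B}}

We have shown that $F_{r+1}=\V_{0,r}$. These operators are self-adjoint, and they
commute by corollary \ref{cor:commute}. Diagonalising them in theorem \ref{thm:A}
gives the formula.

The $K_e$ have integer matrices in the basis $q_\mu$. For $p\ge5$ so do $L_n$ and
$2W_n$, because no monomial in their definitions has all its indices equal. The
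eigenvalues of $F_e$ are therefore totally real algebraic integers.

A $p$-block corresponds to the span of the Schur functions with a given $p$-core. By
(E2), this span is preserved by $K_e$, and by $\alpha_n$, $E^1_n$ and $E^2_n$ for
$p\mid n$. It is also preserved by $\Pi$, which is the projection onto the kernel of
$\sum_m\alpha_{-m}\alpha_m$. So it is preserved by $F_e$. Finally, the Schur function
of a $p$-core is killed by $\alpha_n$, $L_n$ and $W_n$ for all positive
$n\in p\Z$. It lies in $\Lambda_p$, and $F_e$ acts on it as $K_e$ does.\qed

\subsection{Examples}

\begin{example}
Take $p=d=5$, $\mu=\nu=(1^5)$, and cycles of lengths $2,3,3,4$. We have
$F_2q_1^5=10q_2q_1^3$ and $F_4q_1^5=30q_4q_1$, and
\[
F_3(q_2q_1^3)=6q_2q_1^3+12q_4q_1+2q_3q_2,\qquad
F_3(q_4q_1)=4q_2q_1^3+4q_4q_1+4q_3q_2 .
\]
In the last equation the correction term has subtracted $4q_4q_1+4q_3q_2$. Hence
$H=300\cdot528/120^2=11$. Eight of these covers are a connected cover of degree four
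together with a trivial sheet. This leaves $3$ connected covers, against $8$ over
$\C$, in agreement with \cite[Thm.~1.1]{BO}.
\end{example}

\begin{example}
Take $p=3$, $\mu=\nu=\emptyset$, and the wild pairs $(3,0),(-3,0)$. The theorem gives
$\langle1,L_3L_{-3}1\rangle=2$. The covers are the multiples of $y$ on the curves
$y^2+a_1xy+a_3y=x^3$. One finds $\tau_1/\tau_2=\pm(a_3/a_1^3)^2$, which has degree two
in the modulus $a_3/a_1^3$.

For the pairs $(3,1),(-3,1)$ the theorem gives $\langle1,W_3W_{-3}1\rangle=\frac16$.
The covers are the genus two curves $y^3-y=af+b/f$, and the invariants prescribe
$a^2$ and $b^2$. There are two such covers, each with three automorphisms, and
$\frac14\cdot\frac23=\frac16$.
\end{example}

\section{Characteristic Two}\label{sec:two}

\textbf{Section \ref{sec:two} Notation:} Here $p=2$ and $C=\P^1$. After enlarging
$\kk$, we take $c_1,\dots,c_s\in\kk$ algebraically independent over the original
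field. We take $t_i\in K$ algebraically independent over $\kk$, with
$|t_1|<\dots<|t_s|$. The function $f$ is one of those counted in theorem
\ref{thm:C}, with invariants $(t_i,c_i)$ at the double zeros $z_i$ of $\omega$. We
mark the $z_i$ and the tame points. Parts (1) and (2) of lemma \ref{lem:level} still
apply.

\subsection{A Second Maximum Principle}

Step 1 of proposition \ref{prop:max} no longer excludes a rational maximum, since
$(y+1)^2dy/y^2$ is exact. We therefore bring in the second derivative of $f$.

Put a tame point at $\infty$. For an affine coordinate $y$, let $\partial_j$ be the
Hasse derivatives, and set
\[
\mathsf b=\partial_1f/f,\qquad \mathsf a=\partial_2f/f,\qquad
\phi=\mathsf a/\mathsf b^2 .
\]
The function $\phi$ does not depend on the affine coordinate. Away from the marked
points it has no poles. At a vertex $v$ we choose $y$ so that $|\cdot|_v$ is the Gauss
norm. Then $|\mathsf a|_v\le1$ and $|\mathsf b|_v=e^{-\ell(v)}$. A bar denotes the
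reduction after scaling to norm one.

\begin{lemma}\label{lem:hasse}
If $|\mathsf a|_v>|\mathsf b|_v$, then $\bar{\mathsf a}$ is a square and
$\partial_2\bar{\mathsf a}=\lambda\bar{\mathsf a}^2$ for a constant $\lambda$. This
constant is zero unless $|\mathsf a|_v=1$. In particular, every zero of
$\bar{\mathsf a}$ in the affine line has order at least four.
\end{lemma}

\begin{proof}
Hasse derivatives do not increase the Gauss norm. The identity
$\partial_1\partial_2f=\partial_2\partial_1f$ says that
$\partial_1(\mathsf af)=\partial_2(\mathsf bf)$, and so
$|\partial_1\mathsf a|_v\le|\mathsf b|_v$. The identity $\partial_2\partial_2f=0$ says
that $\partial_2\mathsf a+\mathsf b\,\partial_1\mathsf a+\mathsf a^2=0$. Scale these
two relations and reduce. At a zero of order exactly two,
$\partial_2\bar{\mathsf a}$ would not vanish while $\bar{\mathsf a}^2$ would.
\end{proof}

\begin{proposition}\label{prop:max2}
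Every vertex has level $0$.
\end{proposition}

\begin{proof}
Suppose that $\ell_{\max}=\max\ell>0$. A vertex carrying $z_i$ has $|f|_v=|t_i|$, so
no vertex carries two of the $z_i$. By \eqref{eq:degree} and stability, a vertex of
level $\ell_{\max}$ carries one $z_i$ and has exactly two nodes, both double poles of
$\eta_v$.

Put $\psi(v)=\log|\phi|_v$, so that $\psi\le2\ell$. Suppose $z_i$ lies on $v$, and
expand $f=t_i(1+u(y-z_i)^2+w(y-z_i)^3+\cdots)$. Then $u=\mathsf a(z_i)$ and
$|w|=|\mathsf b|_v$. From $|c_i|=1$ we get $|u|=|\mathsf b|_v^{2/3}$. As $\mathsf a$
has no pole in the residue disc of $z_i$, we have $|\mathsf a|_v\geq|u|$. Therefore
\begin{equation}\label{eq:psi}
\psi(v)\ge\tfrac43\ell(v),\quad\text{with equality if and only if }
\bar{\mathsf a}(\bar z_i)\ne0 .
\end{equation}
Hence $\psi_{\max}=\max\psi\ge\frac43\ell_{\max}$.

Among the vertices with $\psi=\psi_{\max}$, choose $v$ of least level. Then
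$\ell(v)>0$ and $\psi(v)>\ell(v)$, so lemma \ref{lem:hasse} applies at $v$. Along each
edge, $\log|\phi|$ is a convex function of the logarithmic radius, because $\phi$ has
no pole on the annulus. Since $\psi(v)$ is maximal, $\bar\phi$ is regular at every
node of $C_v$. It also vanishes at every node leading to a vertex with
$\psi<\psi_{\max}$. By the choice of $v$, this includes every node where $\eta_v$ has
a pole.

There is such a node, as $C_v$ is rational and has no tame point. So $\bar\phi$ is
non-constant. Its pole can only be at a point $\bar z_i$, where $\bar{\mathsf b}^2$
vanishes to order four. By lemma \ref{lem:hasse} this forces
$\bar{\mathsf a}(\bar z_i)\ne0$. Now \eqref{eq:psi} gives
$\psi_{\max}=\frac43\ell(v)$, and so
\[
\ell(v)=\ell_{\max},\qquad \psi_{\max}=\tfrac43\ell_{\max}.
\]

Choose $y$ so that the two nodes of $C_v$ are $0$ and $\infty$, and $\bar z_i=1$. Up to
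a scalar, $\bar{\mathsf b}=(y+1)^2/y^2$. As $\bar\phi$ vanishes at both nodes,
$\bar{\mathsf a}=\bar\phi\,\bar{\mathsf b}^2$ vanishes at $\infty$ and has a pole of
order at most three at $0$. It has no other pole and is a square. So it is a multiple
of $y^{-2}$. But $\partial_2y^{-2}=y^{-4}\ne0$, so lemma \ref{lem:hasse} gives
$|\mathsf a|_v=1$. Then $\psi_{\max}=2\ell_{\max}$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

By proposition \ref{prop:max2} and step 3 of proposition \ref{prop:max}, the dual graph
is a tree with odd slopes. Each vertex carries one $z_i$, and its form has four simple
poles.

We next count the functions with $s=1$. Let $y$ be a coordinate vanishing at the
ramification point, and write $f=t\prod_{j=1}^4(1-x_jy)^{a_j}$, with the $a_j$ odd and of
sum zero. The $x_j$ are distinct and are determined up to an affine transformation. The
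form $\omega$ vanishes at $y=0$ exactly when $\sum x_j=0$. So we may take
$(x_j)=(0,1,\xi,1+\xi)$. With $\sigma=\xi+\xi^2\ne0$, the coefficients of $y^2$ and
$y^3$ in $f/t$ are
\[
u=1+\sigma+\sum_{a_j\equiv3\ (4)}x_j^2,\qquad w=\sum_jx_j^3=\sigma .
\]
The number of $a_j$ congruent to $3$ modulo $4$ is even. If it is $0$ or $4$, then
$c=(1+\sigma)^3/\sigma^2$. If it is $2$, number those two exponents first; then
$u=\sigma$ and $c=\sigma$. For $c=c_i$ there are $6$ values of $\xi$ in the first case and
$2$ in the second, and all of them lie in $\kk$.

The equivalence in the proof of proposition \ref{prop:glue} used only the shape of the
dual graph and the fact that the pieces are defined over $\kk$ after scaling. It therefore
applies here. Connected covers of genus zero correspond to gluing data whose graph is a
tree. Label the tame points. Each tree $T$ in the statement then contributes $U_v$
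choices at each vertex and $a_e$ gluings along each inner edge. Dividing by
$|\Aut\mu|\,|\Aut\nu|$ removes the labels.\qed

\begin{example}
For $\mu=\nu=(1^3)$ there is one tree with inner flow $3$, contributing $3\cdot6^2$. There
are nine trees with inner flow $1$, each contributing $2^2$. The total is $144/36=4$. This
is the number of subgroups of order three in an elliptic curve, as one expects for triple
covers whose discriminant double cover is a given curve of genus one.
\end{example}

\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and
M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math.
J. 167 (2018).

\bibitem[BL]{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Stable reduction and
uniformization of abelian varieties I}, Math. Ann. 270 (1985).

\bibitem[BO]{BO} I.~Bouw and B.~Osserman, \emph{Some $4$-point Hurwitz numbers in
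positive characteristic}, arXiv:0906.1793.

\bibitem[BZ]{BZ} I.~Bouw and L.~Zapponi, \emph{Existence of covers with fixed
ramification in positive characteristic}, arXiv:1206.1262.

\bibitem[CJM]{CJM} R.~Cavalieri, P.~Johnson and H.~Markwig, \emph{Tropical Hurwitz
numbers}, arXiv:0804.0579.

\bibitem[CP]{CP} D.~Chen and M.~Prado, \emph{Counting differentials with fixed
residues}, arXiv:2307.04221.

\bibitem[CHT]{CHT} K.~Christ, X.~He and I.~Tyomkin, \emph{The irreducibility of
Hurwitz spaces and Severi varieties on toric surfaces}, arXiv:2501.16238.

\bibitem[CTT]{CTT} A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of Berkovich
curves and the different function}, arXiv:1408.2949.

\bibitem[DKPS]{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov and S.~Shadrin,
\emph{Loop equations and a proof of Zvonkine's $qr$-ELSV formula}, arXiv:1905.04524.

\bibitem[FR]{FR} \emph{Fixed-residue differentials and collision diagonals in positive
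characteristic}, preprint, arXiv:2612.42858.

\bibitem[FKN]{FKN} M.~Fukuma, H.~Kawai and R.~Nakayama, \emph{Continuum
Schwinger--Dyson equations and universal structures in two-dimensional quantum
gravity}, Internat. J. Modern Phys. A 6 (1991).

\bibitem[GT]{GT} Q.~Gendron and G.~Tahar, \emph{Isoresidual fibration and resonance
arrangements}, arXiv:2007.14872.

\bibitem[Hip]{Hip} M.~Hippold, \emph{Logarithmic Hurwitz spaces in mixed and positive
characteristic with wild ramification}, arXiv:2602.16434.

\bibitem[L1]{L1} O.~Leigh, \emph{The moduli space of stable maps with divisible
ramification}, arXiv:1812.06933.

\bibitem[L2]{L2} O.~Leigh, \emph{The $r$-ELSV formula via localisation on the moduli
space of stable maps with divisible ramification}, arXiv:2004.06739.

\bibitem[OP]{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz
theory, and completed cycles}, Ann. of Math. 163 (2006).

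\bibitem[Oss]{Oss} B.~Osserman, \emph{Linear series and existence of branched covers},
arXiv:math/0507096.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[TT]{TT} M.~Temkin and I.~Tyomkin, \emph{Reduction and lifting problem for
differential forms on Berkovich curves}, arXiv:2005.01397.

\end{thebibliography}

\end{document}
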